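\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tran}{\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\title{Discrepancy under the graph of a density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smirnov and Vershynin showed how to confine a symmetric random walk to a convex body by discarding steps online, at an expected cost bounded by the Fisher information of a density on the body. We give a simpler proof, with the same constant and without the Metropolis algorithm: start at a uniform point under the graph of the density, walk horizontally, and refuse to leave. The proof also shows that the bound is met by a deterministic rule, which discards the steps that exit one fixed set.
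\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random walks}

Fix vectors $v_1,\dots,v_n\in\R^d$ and give them independent Rademacher signs $\e_1,\dots,\e_n$. The steps $\e_kv_k$ arrive one at a time, and an \emph{online} algorithm has to accept or discard each of them before seeing the next. The goal is to hold the sum of the accepted steps in a prescribed set while discarding little.

The naive rule is to put up a wall and discard the steps that would end beyond it. Smirnov and Vershynin analyzed this rule for the cube \cite{SV1}. They later obtained a better bound \cite{SV2} by turning to the Metropolis algorithm, which tosses a new biased coin at every step.

\smallskip
{\em Does the naive rule already achieve the better bound, if the wall is put in the right place?}
\smallskip

It does, and this turns out to be an easier way to prove the bound.

\subsection{Fisher information}

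The \emph{Fisher information matrix} $\I_p$ of a probability density $p$ on $\R^d$ is the second moment matrix of the score $\nabla\log p(X)$, where $X\sim p$. We only need its quadratic form, which we allow to be infinite:
\begin{equation}\label{eq: fisher}
	v^\tran \I_p v=\int_{\{p>0\}}\frac{\ip{\nabla p(x)}{v}^2}{p(x)}\,dx .
\end{equation}
As usual in this context, densities are assumed to be differentiable on all of $\R^d$. The reader may take $p\in C^1(\R^d)$, but weak differentiability is enough.\footnote{We use two facts: for each $u\in\R^d$, one has $p(x+u)-p(x)=\int_0^1\ip{\nabla p(x+tu)}{u}\,dt$ for almost every $x$; and $\nabla p=0$ almost everywhere on $\{p=0\}$. For $p\in C^1$ both are clear, since a zero of $p$ is a minimum. They hold for all $p\in W^{1,1}_{\mathrm{loc}}(\R^d)$, see \cite[Theorems 6.9 and 6.19]{LL}, and so for the squared Dirichlet eigenfunctions used in \cite{SV2}. Such regularity is implicit in \cite{SV2} and cannot be dropped: a uniform density has zero gradient almost everywhere.}

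\subsection{Discrepancy}

Here is the result we prove. It is Theorem~1.1 of \cite{SV2}.

\begin{theorem}[Smirnov--Vershynin]\label{thm: main}
	Let $p$ be a probability density that vanishes outside a convex set $K=-K\subset\R^d$. For any fixed $v_1,\dots,v_n\in\R^d$ and independent Rademacher signs $\e_1,\dots,\e_n$, a randomized online algorithm can discard steps in such a way that, with certainty,
	\begin{equation}\label{eq: confined}
		\sum_{j\le k\ \mathrm{accepted}}\e_jv_j\in 2K
		\quad\text{for all } k,
	\end{equation}
	while
	\begin{equation}\label{eq: cost}
		\E\#\{\mathrm{discarded}\}\le\frac12\sum_{j=1}^n\sqrt{v_j^\tran\I_pv_j}.
	\end{equation}
\end{theorem}

The proof, in Section~\ref{s: proof}, uses the graph of $p$ as the wall. A walker is placed uniformly at random under the graph and takes the steps horizontally. The walker stays uniformly distributed, so the chance of a discard is just the volume that one step pushes through the graph.

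\subsection{A fixed wall}

The algorithm makes a single random choice, at the start. Freezing that choice gives a rule with no randomness and no clock.

\begin{corollary}[Deterministic rule]\label{cor: wall}
	In the setting of Theorem~\ref{thm: main}, there is a set $A$ with $0\in A\subset 2K$ for which the following rule satisfies \eqref{eq: cost}: discard a step if and only if it would take the sum of the accepted steps out of $A$. The set $A$ may depend on the vectors $v_j$, but not on the signs. If $p$ is log-concave, $A$ can be taken convex.
\end{corollary}

\begin{proof}
	Given its starting point $(x,h)$, where $0<h<p(x)$, the algorithm of Section~\ref{s: proof} is this rule for
	$$
	A=\{y\in\R^d:\ p(x+y)>h\}\subset K-x\subset 2K .
	$$
	This set contains $0$, and it is convex if $p$ is log-concave. For some starting point, the conditional expectation of the number of discards is at most the unconditional one.
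\end{proof}

\subsection{Example: the cube}

Take $K=[-T,T]^d$ and, following \cite{SV2}, the log-concave density
$$
p(x)=\prod_{i=1}^d\frac1T\cos^2\Big(\frac{\pi x_i}{2T}\Big),\quad x\in K .
$$
The coordinates $-\frac{\pi}{T}\tan\frac{\pi X_i}{2T}$ of the score are independent, with mean zero and variance
$$
\frac{\pi^2}{T^3}\int_{-T}^T\sin^2\Big(\frac{\pi t}{2T}\Big)\,dt=\frac{\pi^2}{T^2}.
$$
So $v^\tran\I_pv=\pi^2\norm{v}_2^2/T^2$. By Corollary~\ref{cor: wall}, the naive rule for a suitable convex set $A\subset[-2T,2T]^d$ discards at most $\frac{\pi}{2T}\sum_j\norm{v_j}_2$ steps on average. This is the dimension-free bound of \cite[Corollary~1.3]{SV2}, now obtained from a fixed convex wall.

\subsection{Related results}

The only earlier proof of Theorem~\ref{thm: main} known to us is the original one \cite{SV2}. It builds a Metropolis chain with acceptance probabilities $\min\{1,p(y)/p(x)\}$, deduces stationarity from reversibility, converts the mean acceptance probability into a total variation distance, and bounds this distance by calculus. We keep the idea of a stationary random start, and we keep the calculus (the fundamental theorem followed by Cauchy--Schwarz). The simplification is in the rest. A membership test replaces the acceptance probabilities and the $n$ coins, the identity $\frac12+\frac12=1$ replaces detailed balance, and the discard probability is read off as a volume.

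The ingredients of our algorithm are known. The naive rule with a uniform starting point, and the fact that it preserves the uniform distribution, appear in \cite[Proposition~2]{SV1}. There the rule is run in a cube, which costs $\norm{v_j}_1$ in place of $\norm{v_j}_2$. Replacing a density by the region under its graph is the basis of slice sampling \cite{Neal1}. Neal \cite{Neal2} explains that Metropolis amounts to redrawing the height of the point before each step, and that the height may be retained instead; Creutz's microcanonical algorithm \cite{Creutz} is in the same spirit. A sampler has to change the height from time to time in order to converge to $p$. Our observation is that Theorem~\ref{thm: main} needs no convergence, so the height can stay fixed forever, and the rule of \cite{SV1} then gives the full result of \cite{SV2}.

Level sets of the product density above were used to construct economical foams and toric spines \cite{KORW,AK}. The method of \cite{SV2} has since been applied to thinning \cite{SV3,Lei}, and densities that change little under translation are central to the recent proofs of the Koml\'os conjecture \cite{GFL,KL}.

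\section{Walking under the graph: proof of Theorem~\ref{thm: main}}\label{s: proof}

The region under the graph of $p$,
$$
G\coloneqq\{(x,h):\ 0<h<p(x)\}\subset K\times\R,
$$
has volume $1$. Identify each $v\in\R^d$ with the horizontal vector $(v,0)$, and proceed as follows:
\begin{itemize}
	\item Pick $z_0$ uniformly in $G$, independently of the signs.
	\item If $z_{k-1}+\e_kv_k\in G$, accept the $k$th step and let $z_k$ be this point. If not, discard the step and let $z_k=z_{k-1}$.
\end{itemize}
The accepted steps add up to $z_k-z_0$. Both points lie over $K$, at the same height, so this sum is in $K-K=2K$. This gives \eqref{eq: confined}.

\medskip
{\em Every $z_k$ is uniform in $G$.} Assume this for $z_{k-1}$, which is independent of $\e_k$, and write $v=v_k$. Given the step $u=\pm v$, the walker can end up at $z\in G$ in two ways: by arriving from $z-u$, if $z-u\in G$, or by being stopped at $z$, if $z+u\notin G$. Translations preserve volume, so the density of $z_k$ at $z$ is
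$$
\tfrac12\big(\one_{\{z-v\in G\}}+\one_{\{z+v\notin G\}}\big)
+\tfrac12\big(\one_{\{z+v\in G\}}+\one_{\{z-v\notin G\}}\big)
=\tfrac12+\tfrac12=1 .
$$

\medskip
{\em Discards are rare.} The step $u$ is discarded exactly when $z_{k-1}=(x,h)$ satisfies $p(x+u)\le h<p(x)$. With the notation $a_\pm=\max\{\pm a,0\}$, these points have volume
$$
\int\big(p(x)-p(x+u)\big)_+\,dx
\le\int_0^1\!\!\int\ip{\nabla p(x+tu)}{u}_-\,dx\,dt
=\int\ip{\nabla p}{u}_- ,
$$
by the fundamental theorem of calculus. Average over $u=\pm v$ and apply Cauchy--Schwarz:
$$
\mathbb{P}\{\text{step $k$ is discarded}\}
\le\frac12\int\abs{\ip{\nabla p}{v}}
\le\frac12\bigg(\int_{\{p>0\}}\frac{\ip{\nabla p}{v}^2}{p}\bigg)^{1/2}\bigg(\int p\bigg)^{1/2}
\overset{\eqref{eq: fisher}}{=}\frac12\sqrt{v^\tran\I_pv}.
$$
Summing over $k$ gives \eqref{eq: cost}. \qed

\begin{thebibliography}{99}

\bibitem{AK}
N.~Alon and B.~Klartag, \emph{Economical toric spines via Cheeger's inequality}, J. Topol. Anal. \textbf{1} (2009), 101--111.

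\bibitem{Creutz}
M.~Creutz, \emph{Microcanonical Monte Carlo simulation}, Phys. Rev. Lett. \textbf{50} (1983), 1411--1414.

\bibitem{GFL}
S.~Guo, E.~X.~Fang and J.~Lu, \emph{Vector balancing via directional total variation}, arXiv:2609.11189 (2026).

\bibitem{KL}
S.~R.~Karingula and S.~Lovett, \emph{An elementary proof of the Koml\'os conjecture}, arXiv:2609.20979 (2026).

\bibitem{KORW}
G.~Kindler, R.~O'Donnell, A.~Rao and A.~Wigderson, \emph{Spherical cubes and rounding in high dimensions}, Proc. 49th IEEE Symposium on Foundations of Computer Science (2008), 189--198.

\bibitem{Lei}
Y.~Lei, \emph{Tusn\'ady's problem and online two-sample thinning}, arXiv:2611.08455 (2026).

\bibitem{LL}
E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, Amer. Math. Soc., 2001.

\bibitem{Neal1}
R.~M.~Neal, \emph{Slice sampling}, Ann. Statist. \textbf{31} (2003), 705--767.

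\bibitem{Neal2}
R.~M.~Neal, \emph{Non-reversibly updating a uniform $[0,1]$ value for Metropolis accept/reject decisions}, arXiv:2001.11950 (2020).

\bibitem{SV1}
G.~Smirnov and R.~Vershynin, \emph{Thinning to improve two-sample discrepancy}, arXiv:2506.20932 (2025).

\bibitem{SV2}
G.~Smirnov and R.~Vershynin, \emph{Discrepancy and Fisher information}, arXiv:2605.13107 (2026).

\bibitem{SV3}
G.~Smirnov and R.~Vershynin, \emph{Random sets are close to low-discrepancy sets}, arXiv:2607.12263 (2026).

\end{thebibliography}

\end{document}
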